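# Simple permutations are two-sided γ-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Adin, Bagno, Eisenberg, Reches and Sigron that the joint distribution of descents and inverse descents over simple permutations is γ-positive, and we determine exactly which γ-coefficients are nonzero. This gives a common refinement of Lin's theorem (Gessel's conjecture) and the Fu–Lin–Zeng theorem for separable permutations. We also extend the recent real-rootedness theorem for separable permutations to Comtet statistics, guillotine partitions in every dimension, and series-parallel matroids.

## 1. Introduction

For $\pi\in\mathfrak S_n$, let $\operatorname{des}\pi$ and $\operatorname{asc}\pi$ count the descents and ascents of $\pi$. Put $\operatorname{ides}\pi=\operatorname{des}\pi^{-1}$ and $\operatorname{iasc}\pi=\operatorname{asc}\pi^{-1}$. A set $\mathcal S\subseteq\mathfrak S_n$ is *two-sided γ-positive* if

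$$
\sum_{\pi\in\mathcal S}s^{\operatorname{des}\pi}t^{\operatorname{ides}\pi}
=\sum_{\substack{i\ge1,\ j,k\ge0\\ 2i+j+k=n+1}}\gamma_{i,j,k}\,(st)^{i-1}(s+t)^j(1+st)^k \tag{1}
$$

with nonnegative integers $\gamma_{i,j,k}$.

A permutation of $[n]$ is *simple* if it maps no interval of size strictly between $1$ and $n$ onto an interval. Every permutation has a canonical decomposition tree, whose nodes are direct sums, skew sums and simple permutations of length at least $4$. The permutations that need no simple node are the *separable* permutations. In binary form, their trees are the *di-sk trees* studied by Fu, Lin and Wang [FLW].

### Previous results

* Gessel conjectured that $\mathfrak S_n$ is two-sided γ-positive (see [B]). Lin [L] proved this, using a recurrence of Visontai [V].
* Fu, Lin and Zeng [FLZ] proved γ-positivity for separable permutations, on which $\operatorname{des}=\operatorname{ides}$, by a group action on di-sk trees.
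* Adin, Bagno, Eisenberg, Reches and Sigron [ABERS] extended this action to permutations whose simple nodes have length at most $5$. They **conjectured that the simple permutations of each length are two-sided γ-positive**. They checked small cases and showed that the conjecture implies Lin's theorem.
* In 2026, Z. Zhang [Z] proved that the descent polynomials of separable permutations have simple negative zeros and interlace. Their real-rootedness had been conjectured in [FLZ].

To our knowledge the conjecture of [ABERS] has remained open, even in the one-variable case $t=1$.

### New results

**Theorem 1.** *For every $n\ge4$, the simple permutations of length $n$ are two-sided γ-positive. Their coefficients in (1) satisfy*

$$
\gamma_{i,j,k}>0\quad\Longleftrightarrow\quad i(i+j)\ge n+2\ \text{ and }\ i(i+k)\ge n. \tag{2}
$$

For $n=1,2,3$ the polynomials are $1$, $1+st$ and $0$, so Theorem 1 proves the conjecture in full.

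Let $\nu_m(\pi)$ be the number of simple nodes of length $m$ in the decomposition tree of $\pi$.

**Corollary 2.**

(a) *For any $n$ and any $c_4,c_5,\dots$, the set $\{\pi\in\mathfrak S_n:\nu_m(\pi)=c_m\text{ for all }m\ge4\}$ is two-sided γ-positive.*

(b) *The descent polynomial of the simple permutations of length $n$ is γ-positive, and hence unimodal. This remains true when $\operatorname{ides}-\operatorname{des}$ is fixed.*

In (a), taking all $c_m=0$ gives the theorem of [FLZ], and summing over all $(c_m)$ gives Lin's theorem. We use neither result in the proof.

Our second theorem is independent of the first and extends the real-rootedness part of Zhang's theorem. It involves the two Comtet statistics of [FLW]: the number $\operatorname{comp}\pi$ of direct-sum components, and the length $\operatorname{iar}\pi$ of the initial ascending run.

**Theorem 3.** *The following polynomials have only real zeros.*

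(a) *The descent polynomial of the separable $\pi\in\mathfrak S_n$ with $\operatorname{comp}\pi=k$, and likewise with $\operatorname{iar}\pi=k$, for $1\le k\le n$.*

(b) *The descent polynomial of the separable $\pi\in\mathfrak S_n$ with $\pi_1\ne1$, $\operatorname{comp}\pi=k$ and $\operatorname{iar}\pi=l$, for $k,l\ge1$ and $k+l\le n$.*

(c) *The polynomial counting the structurally different guillotine partitions of a $d$-dimensional box into $n$ boxes, by the number of cuts orthogonal to an axis from a fixed set.*

(d) *The polynomial counting the connected series-parallel matroids on $[n]$ by rank.*

**Method.** The generating function of all permutations satisfies a linear partial differential equation. Simple permutations are governed by its compositional inverse, which satisfies a nonlinear equation. We show that the nonlinear term is γ-positive once it is combined with the contribution of the sum and skew-sum nodes. The linear term has two multipliers that may be negative, but a pigeonhole argument shows that they are negative only outside the support. The idea of confining negative multipliers to vanishing terms comes from Lin [L].

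## 2. Generating functions and operators

We use the homogeneous weight

$$
\operatorname{wt}\pi=s_0^{\operatorname{asc}\pi}s_1^{\operatorname{des}\pi}\,t_0^{\operatorname{iasc}\pi}t_1^{\operatorname{ides}\pi}
$$

and put

$$
a=s_0t_0,\qquad b=s_1t_1,\qquad X=a+b,\qquad Y=s_0t_1+s_1t_0,\qquad p=ab .
$$

Write $m_{i,j,k}=p^{i-1}Y^jX^k$, and call $2i+j+k-1$ the *size* of $(i,j,k)$.

At $(s_0,s_1,t_0,t_1)=(1,s,1,t)$, the monomials $m_{i,j,k}$ of size $n$ become the products in (1). The part of such a product of lowest degree in $s$ is $s^{i-1}t^{i-1+j}$, and these terms are distinct. Thus the expansion (1) is unique, and its coefficients are integers whenever it exists. By homogeneity, $X,Y,p$ are algebraically independent.

Let $\Lambda=\mathbb Q[X,Y,p]$. For $f\in\Lambda[[u]]$, write $f\succeq0$ if all coefficients of $f$ in the variables $X,Y,p,u$ are nonnegative.

Let $A_n$ be the total weight of $\mathfrak S_n$. For $n\ge4$, let $P_n$ be the total weight of the simple permutations of length $n$, and set $P_n=0$ for $n<4$. Put

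$$
F(x)=\sum_{n\ge1}A_nx^n,\qquad P(u)=\sum_{n\ge4}P_nu^n .
$$

The first assertion of Theorem 1 is that $P\succeq0$.

Set $\sigma=s_0+s_1$ and $\tau=t_0+t_1$. The commuting derivations

$$
\delta=s_0s_1(\partial_{s_0}+\partial_{s_1}),\qquad \varepsilon=t_0t_1(\partial_{t_0}+\partial_{t_1})
$$

act coefficientwise on power series. Since $\sigma\tau=X+Y$, we have

$$
\Theta:=(\sigma+\delta)(\tau+\varepsilon)=X+Y+L,\qquad\text{where } L=\sigma\varepsilon+\tau\delta+\delta\varepsilon .
$$

We also need the symmetric form

$$
\Gamma(f,h)=(\delta f)(\varepsilon h)+(\varepsilon f)(\delta h),
$$

which is a derivation in each argument. On $\Lambda$, put $\partial=\partial_X+\partial_Y$ and $\theta=p\,\partial_p$.

**Lemma 4.** *If $f,h\succeq0$, then $\Gamma(f,h)\succeq0$. Moreover, for $m=m_{i,j,k}$,*

$$
\Theta m=\big(i(i+j)X+i(i+k)Y\big)m+(4i+2)\,p\,\partial m+p(X+Y)\,\partial^2m . \tag{3}
$$

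*Proof.* We have $\delta X=\delta Y=s_0s_1\tau$ and $\delta p=\sigma p$, and symmetrically for $\varepsilon$. On $\Lambda$, therefore,

$$
\delta=s_0s_1\tau\,\partial+\sigma\theta,\qquad \varepsilon=t_0t_1\sigma\,\partial+\tau\theta .
$$

Using $s_0s_1\tau^2+t_0t_1\sigma^2=XY+4p$, we get

$$
\Gamma(f,h)=2(X+Y)\big(p\,\partial f\,\partial h+\theta f\,\theta h\big)+(XY+4p)\big(\partial f\,\theta h+\theta f\,\partial h\big).
$$

This proves the first claim.

Next, $(\tau+\varepsilon)m=t_0t_1\sigma\,\partial m+i\tau m$. Applying $\sigma+\delta$ and using $\delta\sigma=2s_0s_1$ gives

$$
\Theta m=2p\,\partial m+p(X+Y)\partial^2m+i(XY+4p)\partial m+i^2(X+Y)m .
$$

Since $XY\partial m=(jX+kY)m$, this is (3). ∎

The next two lemmas restate known facts in our notation.

**Lemma 5.** *We have $F\in\Lambda[[x]]$, and*

$$
\big(1-(X-Y)x\big)F_x=1+(X+Y)F+LF. \tag{4}
$$

*Proof.* The formula of Carlitz, Roselle and Scoville [CRS] (see also [P]) states that

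$$
\frac{st\,A_n(1,s,1,t)}{(1-s)^{n+1}(1-t)^{n+1}}=\sum_{l,m\ge1}\binom{lm+n-1}{n}s^lt^m .
$$

If $f$ is homogeneous of degree $n-1$ in $s_0,s_1$, Euler's identity gives

$$
s\frac{d}{ds}\,\frac{s f(1,s)}{(1-s)^{n+1}}=\frac{s\,\big((\sigma+\delta)f\big)(1,s)}{(1-s)^{n+2}} .
$$

The same holds in $t$. Also $X-Y=(s_0-s_1)(t_0-t_1)$. Hence the identity $(n+1)\binom{lm+n}{n+1}=(lm+n)\binom{lm+n-1}{n}$ yields

$$
(n+1)A_{n+1}=\big(\Theta+n(X-Y)\big)A_n\qquad(n\ge1).
$$

As $A_1=1$, equation (3) shows that every $A_n$ lies in $\Lambda$. Multiplying by $x^n$ and summing gives (4). ∎

Put

$$
\alpha=1+au,\qquad \beta=1+bu,\qquad Q=\alpha\beta=1+Xu+pu^2,
$$

$$
g(u)=u-\frac{au^2}{\alpha}-\frac{bu^2}{\beta}=\frac u\alpha+\frac u\beta-u=\frac{u(1-pu^2)}{Q}. \tag{5}
$$

**Lemma 6.** *The compositional inverse of $F$ is $G=g-P$. In particular, $P\in\Lambda[[u]]$.*

*Proof.* The *inflation* $\omega[\pi^1,\dots,\pi^r]$ replaces the $l$-th entry of $\omega\in\mathfrak S_r$ by a block of consecutive values with pattern $\pi^l$. Its weight is $\operatorname{wt}\omega\prod_l\operatorname{wt}\pi^l$, because two adjacent positions, or two adjacent values, lie either in one block or in adjacent blocks.

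By Albert and Atkinson [AA], each permutation of length at least $2$ has exactly one expression of one of the following kinds:

* a direct sum of at least two sum-indecomposable permutations;
* a skew sum of at least two skew-indecomposable permutations;
* an inflation of a simple permutation of length at least $4$.

If $I$ counts the sum-indecomposable permutations, then $F=I/(1-aI)$. So the first kind contributes $F-I=aF^2/(1+aF)$. Similarly, the second contributes $bF^2/(1+bF)$, and the third contributes $P(F)$. Thus $g(F)-P(F)=x$. ∎

## 3. A recurrence for simple permutations

In Sections 3 and 4, a prime denotes $d/du$. Define

$$
D=pu^2(4+2Xu+pu^2)+Q^2P',
$$

$$
\begin{aligned}
K={}&pu^4(Y+4pu+pXu^2)+pu^4(X+4pu+pXu^2)P'\\
&+u^3(2+Xu)\,\Gamma(p,P)+\tfrac12Q^2\,\Gamma(P,P),
\end{aligned}
$$

and

$$
H=\sum_nH_nu^n=\frac{K+u^2(1-pu^2)\,\Gamma(X,P)}{1-D}. \tag{6}
$$

**Proposition 7.** *For all $n\ge3$,*

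$$
P_{n+1}=\frac{1}{n+1}\big(\Theta-(n+2)X-nY\big)P_n+H_{n+1}. \tag{7}
$$

*Proof.* Introduce the linear operator

$$
Mf=\big(1+(X+Y)u\big)f'+(X-Y)f-Lf .
$$

Since $L=\Theta-X-Y$, equation (7) follows by comparing coefficients of $u^n$ in the identity $MP=H'$. We prove this identity in three steps.

*Step 1: inverting (4).* Differentiating $G(F(x))=x$ gives

$$
F_x=\frac1{G'},\qquad \delta F=-\frac{\delta G}{G'},\qquad \varepsilon F=-\frac{\varepsilon G}{G'},
$$

where the right sides are evaluated at $u=F(x)$. Apply $\varepsilon$ to the second identity. The chain rule gives

$$
G'\cdot\varepsilon\delta F
=-\varepsilon\delta G+\frac{\delta G}{G'}\,(\varepsilon G)'+\Big(\frac{\delta G}{G'}\Big)'\varepsilon G
=-\varepsilon\delta G+N',
$$

where $N=(\delta G)(\varepsilon G)/G'$. Hence $G'\cdot LF=-LG+N'$. Substituting $x=G(u)$ in (4) and multiplying by $G'$, we obtain

$$
MG+N'=1. \tag{8}
$$

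*Step 2: computing $Mg$.* We have $\delta a=as_1$ and $\varepsilon a=at_1$. For a function $f$ of $a$, it follows that

$$
Lf=a(Y+3b)\,\partial_af+a^2b\,\partial_a^2f .
$$

Take $f=u/\alpha$, for which $\partial_af=-u^2/\alpha^2$ and $\partial_a^2f=2u^3/\alpha^3$. Then

$$
M\Big(\frac u\alpha\Big)=\frac{1+(X+Y)u+(X-Y)u\alpha+a(Y+3b)u^2}{\alpha^2}-\frac{2apu^3}{\alpha^3}.
$$

The first numerator equals $(1+2bu)\alpha^2-2apu^3$. Therefore

$$
M\Big(\frac u\alpha\Big)=1+2bu-\frac{2apu^3(2+au)}{\alpha^3}=1+2bu-\Big(\frac{apu^4}{\alpha^2}\Big)' .
$$

Exchanging the subscripts $0$ and $1$ gives the corresponding formula for $u/\beta$. Also $Mu=1+2Xu$. By (5),

$$
Mg=1-C',\qquad\text{where } C=pu^4\Big(\frac a{\alpha^2}+\frac b{\beta^2}\Big).
$$

Together with (8) and $G=g-P$, this gives $MP=(N-C)'$.

*Step 3: showing that $N-C=H$.* Expanding $G=g-P$, we have

$$
(N-C)G'=\big((\delta g)(\varepsilon g)-Cg'\big)+CP'-\Gamma(g,P)+\tfrac12\Gamma(P,P). \tag{9}
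$$

We multiply this identity by $Q^2$ and compute each part.

Since $g'=\alpha^{-2}+\beta^{-2}-1$,

$$
Q^2G'=1-(\alpha^2-1)(\beta^2-1)-Q^2P'=1-D .
$$

Next,

$$
Q^2C=pu^4(a\beta^2+b\alpha^2)=pu^4(X+4pu+pXu^2).
$$

We have $\delta g=-u^2(as_1\alpha^{-2}+bs_0\beta^{-2})$ and $\varepsilon g=-u^2(at_1\alpha^{-2}+bt_0\beta^{-2})$. Direct multiplication gives

$$
(\delta g)(\varepsilon g)=pu^4\Big(\frac a{\alpha^4}+\frac Y{Q^2}+\frac b{\beta^4}\Big),\qquad
Cg'=pu^4\Big(\frac a{\alpha^4}+\frac X{Q^2}+\frac b{\beta^4}\Big)-C .
$$

The terms with $\alpha^{-4}$ and $\beta^{-4}$ cancel in the difference, leaving

$$
Q^2\big((\delta g)(\varepsilon g)-Cg'\big)=pu^4(Y+4pu+pXu^2).
$$

Finally, (5) gives $-Q^2\partial_Xg=u^2(1-pu^2)$, $-Q^2\partial_pg=u^3(2+Xu)$ and $\partial_Yg=0$. Because $\Gamma$ is a derivation in its first argument,

$$
-Q^2\,\Gamma(g,P)=u^2(1-pu^2)\,\Gamma(X,P)+u^3(2+Xu)\,\Gamma(p,P).
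$$

Substituting these expressions into (9) gives

$$
(N-C)(1-D)=K+u^2(1-pu^2)\Gamma(X,P),
$$

as required. ∎

**Example.** The recurrence gives

$$
\begin{aligned}
P_4&=pY, & P_6&=pXY^2+p^2(5X+14Y),\\
P_5&=6p^2, & P_7&=p^2(X^2+40XY+16Y^2)+110p^3 .
\end{aligned}
$$

At $X=Y=2$ and $p=1$, the polynomials $P_4,\dots,P_7$ take the values $2,6,46,338$, and the next step gives $2926$. These are the known numbers of simple permutations [AAK].

## 4. Proof of Theorem 1

The next two lemmas handle the two terms of (7).

**Lemma 8.** *If $P_m\succeq0$ for all $m\le n$, then $H_{n+1}\succeq0$.*

*Proof.* The numerator of (6) is divisible by $u^4$. Inspection of (6) then shows that every term involving $P_m$ has order at least $m+2$ in $u$. To compute $H_{n+1}$, we may therefore replace $P$ by $\sum_{m\le n}P_mu^m\succeq0$.

After this replacement, Lemma 4 gives $K\succeq0$ and $\Gamma(X,P)\succeq0$. The series $D$ has no constant term, and $D-pu^2\succeq0$. Consequently

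$$
\frac1{1-D}\succeq0,\qquad \frac{1-pu^2}{1-D}=1+\frac{D-pu^2}{1-D}\succeq0 .
$$

So both summands of (6) are $\succeq0$. ∎

**Lemma 9.** *Every simple permutation $\pi$ of length $n\ge4$ satisfies*

$$
(\operatorname{des}\pi+1)(\operatorname{iasc}\pi+1)\ge n,\qquad
(\operatorname{des}\pi+1)(\operatorname{ides}\pi+1)\ge n+2 .
$$

*Proof.* Cut the positions into the $\operatorname{des}\pi+1$ maximal intervals on which $\pi$ increases. If we also cut the values into intervals, the $n$ points $(l,\pi_l)$ are distributed among the cells of a grid.

For the first inequality, cut the values into the $\operatorname{iasc}\pi+1$ maximal intervals on which $\pi^{-1}$ decreases. Two points in one cell would form both an increasing pair and a decreasing pair. So each cell contains at most one point.

For the second, cut the values into the $\operatorname{ides}\pi+1$ maximal intervals on which $\pi^{-1}$ increases. Suppose that $(l,\pi_l)$ and $(m,\pi_m)$ share a cell, with $l<m$. Then $\pi$ increases on $[l,m]$ and $\pi^{-1}$ increases on $[\pi_l,\pi_m]$. Hence $\pi$ is an increasing bijection between these two intervals. This gives $\pi_{l+1}=\pi_l+1$, contradicting simplicity. Again each cell contains at most one point.

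If $(l,\pi_l)$ lies in the bottom-left cell, the same argument shows that $\pi$ is an increasing bijection from $[1,l]$ to $[1,\pi_l]$. Then $\pi_1=1$, which is impossible for a simple permutation of this length. Likewise, a point in the top-right cell would force $\pi_n=n$. These two cells are distinct because $\operatorname{des}\pi\ge1$. So the grid has at least $n+2$ cells. ∎

Write $P_n=\sum\gamma_{i,j,k}m_{i,j,k}$, summed over the triples of size $n$. Call a triple of size $n$ *admissible* if it satisfies the two inequalities in (2).

**Nonnegativity, and necessity in (2).** We use induction, starting from $P_m=0$ for $m\le3$. Assume that $P_m\succeq0$ for all $m\le n$, and let $(i,j,k)$ be a triple of size $n$ with $\gamma_{i,j,k}>0$.

No cancellation occurs when $P_n$ is expanded in $s_0,s_1,t_0,t_1$. Hence the monomial $p^{i-1}(s_0t_1)^j(s_0t_0)^k$ is the weight of a simple permutation $\pi$ of length $n$. This permutation has

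$$
\operatorname{des}\pi+1=i,\qquad \operatorname{ides}\pi+1=i+j,\qquad \operatorname{iasc}\pi+1=i+k .
$$

By Lemma 9, the triple is admissible. For $m=m_{i,j,k}$, equation (3) now gives

$$
\begin{aligned}
\big(\Theta-(n+2)X-nY\big)m={}&\big(i(i+j)-n-2\big)Xm+\big(i(i+k)-n\big)Ym\\
&+(4i+2)\,p\,\partial m+p(X+Y)\,\partial^2m\ \succeq\ 0 .
\end{aligned} \tag{10}
$$

Thus the first term of (7) is $\succeq0$. The second is $\succeq0$ by Lemma 8. So $P_{n+1}\succeq0$, which completes the induction. The argument also shows that only admissible triples have nonzero coefficients.

**Sufficiency in (2).** Let $(i,j,k)$ be admissible of size $n\ge4$. We show that $\gamma_{i,j,k}>0$ by induction on $n$. Adding the two inequalities gives $i(n+1)\ge2n+2$, so $i\ge2$.

Suppose that $i=2$. Both inequalities are then equalities, so $n$ is even and the triple is determined by $n$. The simple permutation $2\,4\cdots n\,1\,3\cdots(n-1)$ has one descent. Hence some triple of size $n$ with first entry at most $2$ has a positive coefficient. That triple is admissible, so it is ours.

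Suppose that $i\ge3$, so that $n\ge5$. Equations (7) and (10), applied at size $n-1$, give

$$
\begin{aligned}
n\,\gamma_{i,j,k}\ge{}&\big(i(i+j)-n-1\big)\gamma_{i,j,k-1}+\big(i(i+k)-n+1\big)\gamma_{i,j-1,k}\\
&+(4i-2)(j+1)\,\gamma_{i-1,j+1,k},
\end{aligned}
$$

where coefficients with a negative index are zero. All three multipliers are positive. It therefore suffices to show that one of the three triples on the right is admissible.

* If $j=k=0$, then $(i-1,1,0)$ has size $2i-2$. It is admissible because $(i-1)i\ge2i$ and $(i-1)^2\ge2i-2$.
* If $j\ge k$ and $j\ge1$, then $i(i+j-1)\ge3(i+j-1)\ge2(i+j)\ge n+1$. So $(i,j-1,k)$ is admissible.
* If $k>j$, then likewise $i(i+k-1)\ge2(i+k)\ge n+1$. So $(i,j,k-1)$ is admissible.

This proves Theorem 1. ∎

**Proof of Corollary 2.** Part (a) is the reduction of [ABERS], which we give in generating-function form. Let

$$
\widetilde F=\sum_{n\ge1}\sum_{\pi\in\mathfrak S_n}x^n\operatorname{wt}\pi\prod_{m\ge4}q_m^{\nu_m(\pi)} .
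$$

The proof of Lemma 6 gives $g(\widetilde F)=x+\sum_mq_mP_m\widetilde F^m$. By (5),

$$
\widetilde F=p\widetilde F^3+\big(1+X\widetilde F+p\widetilde F^2\big)\Big(x+\sum_{m\ge4}q_mP_m\widetilde F^m\Big).
$$

Theorem 1 and induction on the power of $x$ show that $\widetilde F$ has nonnegative coefficients in $x,X,Y,p,q_4,q_5,\dots$.

For (b), setting $t=1$ in (1) gives a nonnegative combination of the polynomials $s^{i-1}(1+s)^{n+1-2i}$. If we first extract the terms with $\operatorname{ides}-\operatorname{des}=e$, we get a nonnegative combination of the polynomials $s^{i-1+(j-e)/2}(1+s)^k$. These all have centre of symmetry $(n-1-e)/2$. ∎

## 5. Proof of Theorem 3

We use a Gauss–Lucas lemma for rational functions with two poles. It is in the spirit of the classical results of Bôcher and Walsh [W].

Let $\Delta(w)=(w-\rho_1)(w-\rho_2)$ with $\rho_1\ne\rho_2$, and let $U$ be the open half-plane $\{w:|w-\rho_1|<|w-\rho_2|\}$. Let $\mathcal R$ be the set of functions $h/\Delta^c$, not necessarily in lowest terms, such that:

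* $c\ge1$, and $h$ is a complex polynomial of degree exactly $2c$;
* all zeros of $h$ lie in $\overline U$, and at least one lies in $U$.

The set $\mathcal R$ is closed under multiplication. Throughout this section $u=1/w$. Every member of $\mathcal R$ has a finite nonzero value at $u=0$.

**Lemma 10.** *If $0\in\overline U$, then $\mathcal R$ is closed under $d/du=-w^2\,d/dw$. Consequently, all Taylor coefficients at $u=0$ of a member of $\mathcal R$ are nonzero.*

*Proof.* The $w$-derivative of $h/\Delta^c$ is $h_1/\Delta^{c+1}$, where $h_1=\Delta h'-c\Delta'h$. Since $0\in\overline U$, it suffices to show that $h_1$ has degree $2c$, with all its zeros in $\overline U$ and at least one in $U$.

This assertion is invariant under affine changes of $w$. So assume that $\Delta=w^2+1$ and that $U$ is the upper half-plane. Summing over the zeros $r$ of $h$, with multiplicity, we have

$$
\frac{h_1}{h}=\sum_r\frac{1+rw}{w-r},\qquad
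\operatorname{Im}\frac{1+rw}{w-r}=\frac{(1+|w|^2)\operatorname{Im}r-(1+|r|^2)\operatorname{Im}w}{|w-r|^2}.
$$

As $w\to\infty$, the sum tends to $\sum_r r\ne0$. Hence $\deg h_1=2c$.

The sum has positive imaginary part whenever $\operatorname{Im}w\le0$ and $h(w)\ne0$. So every zero of $h_1$ outside $U$ is a real zero of $h$. At such a point $h_1/h$ has a pole, so the multiplicity in $h_1$ is smaller than in $h$. Since $h$ has fewer than $2c$ real zeros, $h_1$ has a zero in $U$. ∎

Fix $t\in\Omega=\mathbb C\setminus(-\infty,0]$. We show that no polynomial in Theorem 3 vanishes at $t$.

For (a), (b) and (d), take $\Delta=w^2-t$ and $U=\{w:\operatorname{Re}(w/\sqrt t)<0\}$, using the principal square root. Then $-1,-t\in U$ and $0\in\overline U$. Hence

$$
W=\frac{(1+u)(1+tu)}{1-tu^2}=\frac{(w+1)(w+t)}{w^2-t}\in\mathcal R .
$$

Let $S(x)$ count separable permutations by length and descents. The proof of Lemma 6, with no simple nodes and $(a,b)=(1,t)$, gives $S=xW(S)$. By Lagrange inversion,

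$$
[x^n]\,\Phi(S)=\frac1n[u^{n-1}]\,\Phi'(u)\,W^n . \tag{11}
$$

Taking $\Phi=u$ and applying Lemma 10 recovers the real-rootedness proved in [Z].

**(a)** The sum-indecomposable separable permutations are counted by $I=S/(1+S)$, and those with $k$ components by $I^k$. The case $k=n$ is trivial. For $k<n$, equation (11) gives

$$
[x^n]I^k=\frac kn[u^{n-k}]\frac{(1+u)^{n-k-1}(1+tu)^n}{(1-tu^2)^n}.
$$

The last fraction equals $w^{k+1}(w+1)^{n-k-1}(w+t)^n/\Delta^n$, which lies in $\mathcal R$. So the coefficient is nonzero.

By [FLW, Theorem 1.2], there is an involution on separable permutations that preserves the set of descent bottoms and exchanges $\operatorname{comp}$ and $\operatorname{iar}$. This gives the statement for $\operatorname{iar}$.

**(b)** By [FLW, Theorem 3.2], the polynomial in (b) depends only on $n$ and $j=k+l-1$. Let $T_j$ be its generating function over $n$. Counting the separable permutations with $\pi_1\ne1$ and $j$ components gives

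$$
\sum_{r\ge j}T_r=(I-x)I^{j-1}.
$$

Since $I-x=tS^2/(1+tS)$, we obtain

$$
T_j=(I-x)I^{j-1}(1-I)=\frac{t\,S^{j+1}}{(1+S)^j(1+tS)} .
$$

For $n\ge j+1$, equation (11) gives

$$
[x^n]T_j=\frac tn[u^{n-j-1}]\frac{(1+u)^{n-j-1}(1+tu)^{n-2}\big(j+1+(1+jt)u\big)}{(1-tu^2)^n}.
$$

Write this fraction in the variable $w$ with denominator $\Delta^n$. The zeros of its numerator lie among $0$, $-1$, $-t$ and $-(1+jt)/(j+1)$. The last of these lies in $U$ by convexity. So the fraction belongs to $\mathcal R$, and Lemma 10 applies.

**(d)** The case $n=1$ is trivial. Let $v(x)$ be the compositional inverse of $\log(1+u)+t^{-1}\log(1+tu)-u$. By a formula of Drake, in the form given by Ferroni and Larson [FL, §2.1], the rank polynomial for $n\ge2$ is $t\,v^{(n-1)}(0)$.

Differentiating the defining relation gives $v'=W(v)$. So $v^{(n-1)}(0)$ is the value of $(W\,d/du)^{n-2}W$ at $u=0$. This function lies in $\mathcal R$ by Lemma 10, so the value is nonzero.

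**(c)** By [ABPR], these partitions correspond to binary trees with $n-1$ nodes, coloured with $d$ colours, in which no node has the colour of its right child. The colours record the directions of the cuts.

Give $m_1$ colours weight $1$ and the other $m_2=d-m_1$ colours weight $t$. If $m_1m_2=0$, the polynomial is a monomial. If $m_1=m_2=1$, the trees are di-sk trees and the polynomial is $[x^n]S$. So assume that $m_1,m_2\ge1$ and $d\ge3$.

Let $V$ count the trees, with a factor $x^n$ for a tree with $n-1$ nodes. The trees whose root has a given colour of weight $y$ are counted by $B=yV(V-B)$, so $B=yV^2/(1+yV)$. It follows that $V=x\widetilde W(V)$, where as a function of $w=1/u$,

$$
\widetilde W=\frac{(w+1)(w+t)}{\Delta(w)},\qquad
\Delta(w)=(w+1)(w+t)-m_1(w+t)-m_2t(w+1).
$$

We claim that for $t\in\Omega$, none of the points $0,-1,-t$ is equidistant from the two roots of this new $\Delta$. If a point $z$ is equidistant from them, then $\Delta'(z)^2=\kappa\Delta(z)$ for some $\kappa\in[0,4]$. For $z=0$ and $z=-1$, respectively, this equation reads

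$$
\big(m_1-1+(m_2-1)t\big)^2+\kappa(d-1)t=0,
$$

$$
\big(m_1+1+(m_2-1)t\big)^2+\kappa m_1t-\kappa m_1=0 .
$$

Each left side is a nonzero polynomial in $t$ of degree at most $2$. Its coefficients are nonnegative, since $(m_1+1)^2\ge4m_1$. Its discriminant is also nonnegative, because it arises from a perfect square by weakly increasing the linear coefficient and weakly decreasing the constant one. So it has no root in $\Omega$. The case $z=-t$ reduces to $z=-1$ on exchanging $m_1$ with $m_2$ and $t$ with $1/t$. This proves the claim.

In particular, the roots of $\Delta$ are distinct throughout the simply connected domain $\Omega$, so they can be labelled continuously. At $t=1$ they are $\rho_1=-1$ and $\rho_2=d-1$, and the points $0,-1,-t$ are all closer to $\rho_1$. By the claim and continuity, these points lie in $U$ for every $t\in\Omega$. Hence $\widetilde W\in\mathcal R$, and Lemma 10 gives $[x^n]V=\frac1n[u^{n-1}]\widetilde W^n\ne0$. ∎

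## 6. Remaining questions

The proof of Theorem 1 is algebraic and gives no combinatorial interpretation of the numbers $\gamma_{i,j,k}$. By Corollary 2(a), such an interpretation would also give one for Gessel's coefficients. We also do not know whether the descent polynomials of simple permutations are real-rooted.

## References

[AA] M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, *Discrete Math.* 300 (2005), 1–15.

[AAK] M. H. Albert, M. D. Atkinson and M. Klazar, The enumeration of simple permutations, *J. Integer Seq.* 6 (2003), Article 03.4.4.

[ABERS] R. M. Adin, E. Bagno, E. Eisenberg, S. Reches and M. Sigron, On two-sided gamma-positivity for simple permutations, *Electron. J. Combin.* 25(2) (2018); arXiv:1711.06511.

[ABPR] E. Ackerman, G. Barequet, R. Y. Pinter and D. Romik, The number of guillotine partitions in $d$ dimensions, *Inform. Process. Lett.* 98 (2006), 162–167.

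[B] P. Brändén, Actions on permutations and unimodality of descent polynomials, *European J. Combin.* 29 (2008), 514–531.

[CRS] L. Carlitz, D. P. Roselle and R. A. Scoville, Permutations and sequences with repetitions by number of increases, *J. Combin. Theory* 1 (1966), 350–374.

[FL] L. Ferroni and M. Larson, Kazhdan–Lusztig polynomials of braid matroids, *Commun. Amer. Math. Soc.* 4 (2024); arXiv:2303.02253.

[FLW] S. Fu, Z. Lin and Y. Wang, A combinatorial bijection on di-sk trees, arXiv:2011.11302.

[FLZ] S. Fu, Z. Lin and J. Zeng, On two unimodal descent polynomials, *Discrete Math.* 341 (2018), 2616–2626.

[L] Z. Lin, Proof of Gessel's γ-positivity conjecture, *Electron. J. Combin.* 23(3) (2016), P3.15.

[P] T. K. Petersen, Two-sided Eulerian numbers via balls in boxes, *Math. Mag.* 86 (2013), 159–176.

[V] M. Visontai, Some remarks on the joint distribution of descents and inverse descents, *Electron. J. Combin.* 20(1) (2013), P52.

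[W] J. L. Walsh, *The Location of Critical Points of Analytic and Harmonic Functions*, Amer. Math. Soc., 1950.

[Z] Z. Zhang, preprint (2026), Theorems 5.4 and 5.5, as reported in §1 of P. Alexandersson, Real-rooted Eulerian polynomials from permutations, words, and paths, arXiv:2609.07325.
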